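\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ct}{\mathcal{C}_{t}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bang}{{!}}
\newcommand{\con}{\mathtt{con}}
\newcommand{\der}{\mathtt{der}}
\newcommand{\ident}{\mathtt{id}}
\newcommand{\nat}{\mathbf{nat}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\cs}{\mathsf{case}}
\newcommand{\tcs}{\mathtt{case}}
\newcommand{\sem}[1]{[\![ #1 ]\!]}
\newcommand{\conv}{{\Downarrow}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\proof}{\noindent\textsc{Proof}\ \ }
\newcommand{\qed}{\quad$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Full Abstraction for Sequential Categories\\ without Logical Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
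\maketitle

\begin{abstract}
A short, self-contained proof is given of Abramsky's theorem that every
approximating or normed sequential category yields a fully abstract model of
PCF. Computational adequacy, previously supplied by a logical relations
argument, is read off from the decomposition of morphisms of type
$\nat \Rightarrow \nat$. The continuity hypothesis on recursion is no longer
needed.
\end{abstract}

\section{Introduction}

The full abstraction problem for PCF goes back to Milner and Plotkin
\cite{Mil77,Plo77}. After fully abstract models had been built from games
\cite{AJM00,HO00,Nic94}, Abramsky \cite{Abr00} isolated axioms which explain why
these constructions work. He called a model of the axioms a \emph{sequential
category}, and proved that under either of two finiteness conditions, being
\emph{approximating} or being \emph{normed}, a quotient of its co-Kleisli
category is fully abstract.

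That proof has two independent halves. The first uses the axioms to decompose
morphisms, and concludes that enough of them are definable. The second is
computational adequacy. Here a further hypothesis, \emph{continuous
observability}, is placed on the fixpoint operator, and the reader is referred to
Plotkin's computability argument. Written out, this requires a relation between
syntax and semantics at every type, closure of these relations under conversion,
$\bot$ and fixpoints, and a fundamental lemma for open terms. Other axiomatic
treatments of adequacy \cite{Bra97,DL18} also start from a continuity principle
for recursion, while general criteria for full abstraction \cite{Cur07} take
adequacy as given.

In this paper we show that the first half already does the work of the second.
Give a program one free variable $t : \nat$, and make it check that $t$ is $0$
before each step. A program which runs for ever now denotes a morphism which asks
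for its argument for ever. Such a morphism cannot return a value, since none of
its finite truncations does. Putting $t = 0$ recovers the original program, which
therefore denotes $\bot$. This simplifies the proof in three respects:
\begin{itemize}
\item Adequacy becomes one induction on a natural number, concerning closed terms
of ground type. There is no logical relation, and no normalization or
standardization theorem takes its place.
\item Recursion enters only through the equation $\YY M = M(\YY M)$. Continuous
observability is dropped, and the theorem holds for \emph{every} fixpoint
operator.
\item Nothing is imported beyond the equational theory of the categorical
structure.
\end{itemize}
Our Theorem~\ref{main} contains both full abstraction theorems of
\cite[Theorems~8.1 and~8.2]{Abr00}. The companion result there on the pure
$\lambda$-calculus does not involve adequacy, and we do not discuss it.

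Making the steps of a computation visible is an old idea. The closest precedent
we know is Levy's proof of adequacy for a game model by ``unhiding''
\cite{Lev08}. Our marker $\tau$ obeys the rules of the clocked
$\lambda$-calculus \cite{EHKP14}, and steps of PCF are counted denotationally in
\cite{Esc99,LMMP13}. Our contribution is to observe that an ordinary variable can
serve as the clock in any sequential category, and that either finiteness
condition prevents a value from appearing after infinitely many ticks
(Lemma~\ref{delay}). The arguments for decomposition and definability are those
of \cite{Abr00,AJM00}, and the passage to the quotient is standard
\cite{HO00,Abr00}. We give them in full.

\section{Preliminaries}

We recall as much of the setting of \cite{Abr00} as we shall use.

\subsection{Affine categories}

An \emph{affine category} $\CC$ is symmetric monoidal closed, has finite
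products, and has the terminal object $1$ as tensor unit. It carries a comonad
$(\bang, \der, (\cdot)^{\dagger})$ with coherent isomorphisms
$\bang(A \times B) \cong \bang A \otimes \bang B$ and $\bang 1 \cong 1$
\cite{Bie95}. Each $\bang A$ is then a cocommutative comonoid, with
comultiplication $\con_A$, and the co-Kleisli category $\KK = K_{!}(\CC)$ is
cartesian closed, with $A \Rightarrow B = \bang A \multimap B$. We write $f;g$
for composition in $\CC$ and $g \circ f$ for composition in $\KK$.

A \emph{point} is a morphism out of $1$. A morphism $\bang A \to B$ is identified
with its \emph{name}, a point of $\bang A \multimap B$. We describe morphisms by
$\lambda$-notation, in which repeating a variable $\gamma$ of type $\bang\Gamma$
stands for $\con_\Gamma$. For example, given $u : \bang\Gamma \to A$ and
$s : A \to (\bang\Gamma \multimap B)$, the morphism
\[ u \bullet s \;=\; \con_\Gamma ; (u \otimes \ident) ; \Lambda^{-1}(s)
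   \;:\; \bang\Gamma \to B \]
is $\lambda\gamma.\, s(u\gamma)\gamma$.

\subsection{Partiality}

Each object has a distinguished point $\bot$, and we use the same symbol for the
constant maps which it determines. Pairing preserves $\bot$, and the name of
$\bot : \bang A \to B$ is $\bot$. (In \cite{Abr00} the last condition is the
preservation of base points by the isomorphism (A4), and is used in the form
$\bot = \sem{\lambda\vec{x}.\,\Omega}$.) A morphism $f$ is \emph{strict} if
$\bot ; f = \bot$, and \emph{total} if it is strict and different from $\bot$.
The total morphisms from $A$ to $B$ form the set $\Ct(A,B)$.

\subsection{Standard datatypes}

Of the standard datatypes we need only the natural numbers object $N$. Its points
are $\bot, \bar{0}, \bar{1}, \ldots$, all distinct; we also write $\bar{n}$ for
the corresponding constant maps. It belongs to a class of \emph{well-opened}
objects, closed under products and under $A \multimap (-)$, between which total
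maps compose. For every sequence $a = (a_n)_{n \in \mathbb{N}}$ of points of a
well-opened object $A$ there is a unique total $[a] : N \to A$ with
$\bar{n};[a] = a_n$ for all $n$. By uniqueness,
\begin{equation}\label{fusion}
[a] ; r \;=\; [\,(a_n ; r)_n\,]
\qquad \mbox{for every total $r$ between well-opened objects.}
\end{equation}

The \emph{type objects} are those generated from $N$ by $\Rightarrow$. They are
well-opened. By uncurrying, which preserves $\bot$, we regard each of them as
$\bang B \multimap N$, where $B$ is a possibly empty product of type objects.

\section{Sequential Categories}

Let $\CC$ be as in Section~2. In a \emph{sequential category} the following hold
whenever $\Gamma = A_1 \times \cdots \times A_m$ and $B$ are products of type
objects. We put $D = \bang\Gamma \multimap N$.

\paragraph{(A1)} The set $\CC(\bang\Gamma, N)$ is the disjoint union of
$\{\bot\}$, the constants $\bar{n}$, and $\Ct(\bang\Gamma, N)$.

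\paragraph{(A2)} The map $(i,s) \mapsto \pi_i ; s$ is a bijection
$\coprod_i \Ct(A_i, D) \to \Ct(\Gamma, D)$.

\paragraph{(A3)} For $m \geq 1$, the map $g \mapsto g^{\dagger}$ is a bijection
$\CC(\bang\Gamma, B) \to \CC(\bang\Gamma, \bang B)$.

\paragraph{(A4)} The map $s \mapsto \der_\Gamma \bullet s$ is a bijection
$\Ct(\Gamma, D) \to \Ct(\bang\Gamma, N)$.

\paragraph{(A5)} The map sending $(a,s)$ to
$\varphi \mapsto \lambda\gamma.\, s(\varphi(a\gamma))\gamma$ is a bijection
\[ \CC(\bang\Gamma, \bang B) \times \Ct(N, D) \longrightarrow
   \Ct(\bang B \multimap N, D). \]

These are special cases of the axioms with the same numbers in \cite{Abr00}, and
they are the only cases we use. From now on $\CC$ is a sequential category.

\section{Decomposition}

For $u \in \KK(\Gamma, N)$ and a sequence $h = (h_n)$ in $\KK(\Gamma, N)$, define
\[ \cs(u,h) \;=\; u \bullet [h] \;\in\; \KK(\Gamma, N). \]
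Write $A_i = \bang B_i \multimap N$, and let $x_i \in \KK(\Gamma, A_i)$ be the
projection. Using in turn (A4), (A2), (A5), and then (A3) with the universal
property of $N$, we have
\begin{align*}
\Ct(\bang\Gamma, N) \;\cong\; \Ct(\Gamma, D) \;\cong\; \coprod_i \Ct(A_i, D)
 &\;\cong\; \coprod_i \CC(\bang\Gamma, \bang B_i) \times \Ct(N, D) \\
 &\;\cong\; \coprod_i \KK(\Gamma, B_i) \times \KK(\Gamma, N)^{\mathbb{N}} .
\end{align*}
Read backwards, this chain sends $(i, \langle g_1, \ldots, g_q \rangle, h)$ to
$\cs(x_i\, g_1 \cdots g_q, h)$. Together with (A1), this proves:

\begin{theorem}[Decomposition]\label{decomp}
Every element of $\KK(\Gamma, N)$ can be written in exactly one way as
\[ \bot, \qquad \bar{n}, \qquad \mbox{or} \qquad \cs(x_i\, g_1 \cdots g_q, h). \]
\end{theorem}

Morphisms into other type objects, such as the $g_j$, are decomposed after
uncurrying. We can now state the two finiteness conditions. In both, $A$ is a
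type object, $f \in \KK(A,N)$, and $a$ is a point of $A$.

\paragraph{Approximating categories}
The \emph{truncations} $p_k$ are defined by $p_0 f = \bot$,
$p_{k+1}\bot = \bot$, $p_{k+1}\bar{n} = \bar{n}$ and
\[ p_{k+1}\, \cs(x_i\, g_1 \cdots g_q, h) =
 \cs\bigl(x_i\,(p_k g_1) \cdots (p_k g_q),\;
 (p_k h_0, \ldots, p_k h_{k-1}, \bot, \bot, \ldots)\bigr). \]
The category is \emph{approximating} if we always have
\begin{equation}\label{approx}
f \circ a = \bar{n} \;\Longleftrightarrow\;
(p_k f) \circ a = \bar{n} \mbox{ for some } k .
\end{equation}

\paragraph{Normed categories}
The category is \emph{normed} if it is enriched, with its structure, over
algebraic cpo's, with $\bot$ least and the points of $N$ flat, and if each
compact morphism has a norm in $\mathbb{N}$ subject to the following condition.
Whenever $\cs(x_i\, g_1 \cdots g_q, h)$ is compact, the $g_j$ and $h_n$ are
compact and of smaller norm, and almost all $h_n$ are $\bot$. By algebraicity,
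continuity and flatness we then have
\begin{equation}\label{compact}
f \circ a = \bar{n} \;\Longleftrightarrow\;
c \circ a = \bar{n} \mbox{ for some compact } c \leq f .
\end{equation}

\section{PCF}

We use the language of \cite{Abr00}: the simply typed $\lambda$-calculus over
$\nat$, with constants $\Omega$ and $\num{n}$ of type $\nat$, constants $\tcs_k$
taking $k+1$ arguments of type $\nat$ to a result of type $\nat$, and
$\YY : (T \Rightarrow T) \Rightarrow T$ for each $T$. A \emph{program} is a
closed term of type $\nat$. Let $\equiv$ be the least congruence containing
$\beta$, $\eta$ and $\YY M \equiv M(\YY M)$. Programs are evaluated by the rules
\[ \frac{}{\num{n} \conv \num{n}} \qquad\quad
   \frac{P \equiv P' \quad P' \conv \num{n}}{P \conv \num{n}} \qquad\quad
   \frac{Q \conv \num{i} \quad Q_i \conv \num{n}}
        {\tcs_k\, Q\, Q_0 \cdots Q_{k-1} \conv \num{n}}\;(i<k). \]
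For terms $M, M'$ with the same typing, $M \sqsubseteq M'$ means that
$C[M] \conv \num{n}$ implies $C[M'] \conv \num{n}$, for every $n$ and every
context $C[\cdot]$ which turns all terms with that typing into programs.

In $\KK$ we interpret $\nat$, $\Omega$ and $\num{n}$ by $N$, $\bot$ and
$\bar{n}$. We interpret $\tcs_k$ by $\der_N ; [a]$, where $a_0, \ldots, a_{k-1}$
are the $k$ curried projections and $a_n = \bot$ for $n \geq k$. Write
$\cs_k(u, u_0, \ldots, u_{k-1})$ for the result of applying this morphism, in
$\KK$, to $u, u_0, \ldots, u_{k-1} \in \KK(\Gamma, N)$.

Finally, fix any \emph{fixpoint operator} on $\KK$, that is, a choice for each
$f \in \KK(A,A)$ of a point $f^{\nabla}$ with $f \circ f^{\nabla} = f^{\nabla}$.
(In a normed category one may take least fixpoints.) We interpret $\YY$ by the
chosen fixpoint of $F \mapsto \lambda f.\, f(Ff)$. Thus $M \equiv M'$ implies
$\sem{M} = \sem{M'}$.

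\begin{lemma}\label{laws}
The following equations hold in $\KK(\Gamma, N)$.
\begin{enumerate}
\item[(a)] $\cs(\bar{n}, h) = h_n$ and $\cs(\bot, h) = \bot$.
\item[(b)] $\cs_k(u, u_0, \ldots, u_{k-1}) =
            \cs(u, (u_0, \ldots, u_{k-1}, \bot, \bot, \ldots))$.
\item[(c)] $\cs(\cs(u,h), h') = \cs(u, (\cs(h_n, h'))_n)$.
\end{enumerate}
\end{lemma}

\proof Part (a) holds because $\bar{n};[h] = h_n$ and $[h]$ is strict.

For (b), let $r$ be the map
$\varphi \mapsto \lambda\gamma.\,\varphi(u_0\gamma) \cdots (u_{k-1}\gamma)$ into
$D$. It uses $\varphi$ once, so it is a morphism of $\CC$. It sends $\bot$ to
$\bot$ and the constant $\bar{0}$ to the constant $\bar{0}$, so it is total. By
(\ref{fusion}), $[a];r = [u_0, \ldots, u_{k-1}, \bot, \ldots]$. Now apply
$u \bullet (-)$ to both sides.

For (c), let $r : D \to D$ be
$\varphi \mapsto \lambda\gamma.\,[h'](\varphi\gamma)\gamma$. This is total, being
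the image of $(\ident_{\bang\Gamma}, [h'])$ under (A5). By (\ref{fusion}),
$[h];r = [(\cs(h_n,h'))_n]$. Again apply $u \bullet (-)$. \qed

\section{Computational Adequacy}

We work in the single homset $\KK(N,N)$. Write $t$ for its identity element, and
define the \emph{delay} of $u \in \KK(N,N)$ by
\[ \delta u \;=\; \cs_1(t,u) \;=\; \cs(t, (u, \bot, \bot, \ldots)). \]
In terms of games, $\delta u$ asks for its argument, and continues as $u$ if the
answer is $0$. The operation $\delta$ is injective by Theorem~\ref{decomp}, and
Lemma~\ref{laws} gives
\begin{equation}\label{delta}
(\delta u) \circ \bar{0} = u \circ \bar{0}, \qquad\quad
\cs_k(\delta u, \vec{v}\,) = \delta\, \cs_k(u, \vec{v}\,).
\end{equation}
We write $\im \delta^k$ for the set of morphisms of the form $\delta^k g$.

\begin{lemma}[Finite Delay]\label{delay}
Let $\CC$ be approximating or normed. If $f \in \KK(N,N)$ and
$f \circ \bar{0} = \bar{n}$, then $f \notin \im \delta^k$ for some $k$.
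\end{lemma}

\proof \emph{Approximating case.} Choose $k$ with
$(p_k f) \circ \bar{0} = \bar{n}$. The definition of truncation gives
$p_{j+1}(\delta g) = \delta(p_j g)$. So $f = \delta^k g$ would imply
$p_k f = \delta^k \bot$, which sends $\bar{0}$ to $\bot$.

\emph{Normed case.} Every compact $c$ with $c \circ \bar{0} = \bar{n}$ lies above
some $\delta^j \bar{n}$, by induction on its norm. Indeed, either $c = \bar{n}$,
or $c = \cs_{l+1}(t, c_0, \ldots, c_l) \geq \delta c_0$, where $c_0$ is compact
of smaller norm and $c_0 \circ \bar{0} = \bar{n}$. By (\ref{compact}), therefore,
$\delta^j \bar{n} \leq f$ for some $j$.

Suppose that $f = \delta^{j+1} g$. Using $\YY$, choose $s \in \KK(N,N)$ with
\[ s = \cs_2(t, e(g), \bar{0}), \qquad \mbox{where} \quad
   e(u) = \cs_{n+1}(u, s, \ldots, s). \]
Then $\delta e(g) = \cs_2(t, e(g), \bot) \leq s$. The operation $e$ is monotone,
sends $\bar{n}$ to $s$, and commutes with $\delta$ by (\ref{delta}). Hence
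\[ \delta^j s \;=\; e(\delta^j \bar{n}) \;\leq\; e(\delta^{j+1} g)
   \;=\; \delta^{j}(\delta e(g)) \;\leq\; \delta^j s . \]
Since $\delta$ is injective, $s = \delta e(g)$. But $s$ sends $\bar{1}$ to
$\bar{0}$, whereas $\delta e(g)$ sends it to $\bot$. \qed

Now regard $t$ as a fresh PCF variable of type $\nat$. For a term $M$ of any
type, put
\[ \tau M \;=\; \lambda\vec{y}.\; \tcs_1\, t\, (M\vec{y}\,), \]
where $\vec{y}$ is a list of fresh variables such that $M\vec{y} : \nat$. Then
$(\tau M)L \equiv \tau(ML)$, and at type $\nat$ the operation $\tau$ denotes
$\delta$. Define a translation $M \mapsto M^{*}$, which fixes variables, numerals
and $\Omega$, by
\[ (ML)^{*} = M^{*}L^{*}, \qquad
   (\lambda x.\,M)^{*} = \tau(\lambda x.\,M^{*}), \qquad
   \tcs_k^{*} = \tau\,\tcs_k, \qquad
   \YY^{*} = \lambda f.\,\YY(\tau f). \]
It commutes with substitution. For a program $P$, let
$\widehat{P} = \sem{t : \nat \vdash P^{*}} \in \KK(N,N)$.

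\begin{lemma}\label{clock}
Let $P$ be a program.
\begin{enumerate}
\item[(a)] $\widehat{P} \circ \bar{0} = \sem{P}$.
\item[(b)] If $P$ is $(\lambda x.\,M)L\vec{L}$ or $\YY M \vec{L}$, and $R$ is
respectively $M[L/x]\vec{L}$ or $M(\YY M)\vec{L}$, then
$\widehat{P} = \delta\widehat{R}$.
\item[(c)] If $P = \tcs_l\, Q\, Q_0 \cdots Q_{l-1}$, then
$\widehat{P} = \delta\,\cs_l(\widehat{Q}, \widehat{Q}_0, \ldots,
\widehat{Q}_{l-1})$.
\end{enumerate}
\end{lemma}

\proof When $\num{0}$ is substituted for $t$, the operation $\tau$ leaves
denotations unchanged, by $\cs_1(\bar{0}, u) = u$ and $\eta$. This gives (a). For
(b) and (c), move the leading $\tau$ outwards by $(\tau M)L \equiv \tau(ML)$. In
the case of $\YY$, first note that
\[ \YY^{*}M^{*} \;\equiv\; \YY(\tau M^{*}) \;\equiv\;
   (\tau M^{*})(\YY(\tau M^{*})) \;\equiv\; \tau(M^{*}(\YY^{*}M^{*})).
   \quad\Box \]

\begin{theorem}[Computational Adequacy]\label{adequacy}
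Let $\CC$ be approximating or normed. For every program $P$, we have
$P \conv \num{n}$ if and only if $\sem{P} = \bar{n}$.
\end{theorem}

\proof The evaluation rules are sound, by Lemma~\ref{laws}(a,b) and the soundness
of $\equiv$. For the converse, Lemmas~\ref{delay} and~\ref{clock}(a) show that it
is enough to prove, for all $k$, $P$ and $n$:
\begin{quote}
if $\sem{P} = \bar{n}$ and $\widehat{P} \notin \im\delta^k$, then
$P \conv \num{n}$ and $\widehat{P} = \delta^j\bar{n}$ for some $j$.
\end{quote}
We use induction on $k$. The case $k=0$ is vacuous. Suppose that
$\sem{P} = \bar{n}$ and $\widehat{P} \notin \im\delta^{k+1}$. As $P$ is closed
and is not $\Omega$, there are three cases.
\begin{itemize}
\item $P$ is a numeral. Then $P = \num{n}$ and $\widehat{P} = \bar{n}$.

\item $P$ is as in Lemma~\ref{clock}(b). Then $P \equiv R$ and
$\widehat{P} = \delta\widehat{R}$, so $\sem{R} = \bar{n}$ and
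$\widehat{R} \notin \im\delta^k$. The induction hypothesis for $R$ gives the
result.

\item $P = \tcs_l\, Q\, Q_0 \cdots Q_{l-1}$. Since $\sem{P} = \bar{n}$, there is
$i<l$ with $\sem{Q} = \bar{\imath}$ and $\sem{Q_i} = \bar{n}$. By
Lemma~\ref{clock}(c) and (\ref{delta}), $\widehat{Q} \notin \im\delta^k$. So
$Q \conv \num{i}$ and $\widehat{Q} = \delta^j\bar{\imath}$ for some $j$. The same
equations now give $\widehat{P} = \delta^{j+1}\widehat{Q}_i$. Hence
$\widehat{Q}_i \notin \im\delta^k$, and the induction hypothesis for $Q_i$ gives
the result. \qed
\end{itemize}

\section{Definability}

A morphism is \emph{definable} if it is the denotation of a PCF term.

\begin{theorem}[Definability]\label{definability}
Every truncation $p_k f$ is definable. If $\CC$ is normed, so is every compact
$f \in \KK(\Gamma, N)$.
\end{theorem}

\proof The morphisms $\bot$ and $\bar{n}$ are definable, and currying preserves
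definability. If $g_j = \sem{M_j}$ for all $j$, $h_n = \sem{Q_n}$ for $n<l$, and
$h_n = \bot$ for $n \geq l$, then by Lemma~\ref{laws}(b)
\[ \cs(x_i\, g_1 \cdots g_q, h) =
   \sem{\tcs_l\,(x_i M_1 \cdots M_q)\, Q_0 \cdots Q_{l-1}} . \]
The two assertions follow by induction on $k$ and on the norm respectively. \qed

\section{Full Abstraction}

Call a morphism $f \in \KK(A,N)$ a \emph{test}. For points $a,b$ of $A$, the
\emph{intrinsic preorder} is given by
\begin{equation}\label{intrinsic}
a \lesssim b \;\Longleftrightarrow\;
\mbox{$f \circ a = \bar{n}$ implies $f \circ b = \bar{n}$, for all tests $f$ and
all $n$.}
\end{equation}
General morphisms are compared through their names.

Every morphism of $\KK$ acts monotonically on points, since its composite with a
test is a test. Composition, pairing and currying act on names, in each argument
separately, by morphisms of $\KK$; so they are monotone too. The poset reflection
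$\KK/{\lesssim}$ is therefore a poset-enriched cartesian closed category. It is a
model of PCF in which each term denotes the class of its denotation in $\KK$.

\begin{theorem}[Full Abstraction]\label{main}
Let $\CC$ be an approximating or normed sequential category, with any fixpoint
operator on $\KK = K_{!}(\CC)$. Then $\KK/{\lesssim}$ is fully abstract: for all
terms $M, M'$ with the same typing,
\[ \sem{M} \lesssim \sem{M'} \;\Longleftrightarrow\; M \sqsubseteq M' . \]
\end{theorem}

\proof Let $\vec{x}$ list the variables of the typing, and put
$a = \sem{\lambda\vec{x}.\,M}$ and $b = \sem{\lambda\vec{x}.\,M'}$. Up to a
canonical isomorphism these are the names of $\sem{M}$ and $\sem{M'}$, so the
left-hand side says that $a \lesssim b$.

A context $C[\cdot]$ gives a closed term $F = \lambda z.\,C[z\vec{x}\,]$ with
$C[M] \equiv F(\lambda\vec{x}.\,M)$, and likewise for $M'$. Conversely, a closed
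term $F$ of this type gives a context $F(\lambda\vec{x}.\,[\cdot])$. By
Theorem~\ref{adequacy}, the right-hand side is thus condition (\ref{intrinsic})
restricted to definable tests.

This restriction makes no difference. If $f \circ a = \bar{n}$ and
$f \circ b \neq \bar{n}$, then by (\ref{approx}) or (\ref{compact}) the same is
true of some truncation of $f$, or of some compact $c \leq f$. That test is
definable by Theorem~\ref{definability}. \qed

\paragraph{Rationality}
Under the extra hypothesis of \cite{Abr00}, the model just described is also
rational in the sense of \cite{AJM00}. The hypothesis is that, for all
$f \in \KK(A,A)$ and all tests $g$, we have $g \circ f^{\nabla} = \bar{n}$ if and
only if $g \circ f^k \circ \bot = \bar{n}$ for some $k$. Taking $f$ constant and
$k=0$ shows that $\bot$ is least for $\lesssim$, so the $f^k \circ \bot$ form a
chain. Applying the hypothesis to tests $g \circ G$ shows that
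$G \circ f^{\nabla}$ is the least upper bound of the $G \circ f^k \circ \bot$,
for every morphism $G$ out of $A$. Parameters are accommodated by taking $A$ to
be a function space. Thus $\YY$ then denotes the least fixpoint operator of the
quotient.

\paragraph{The range of (A4)}
In \cite{Abr00}, (A4) is displayed as a bijection between the strict maps
$A \to (\bang A \multimap B)$ and the strict maps $\bang A \to B$, with no
explicit condition on $B$. Some condition, such as being well-opened, has to be
understood. For suppose that $\ident_{\bang N} = t \bullet s$ with $s$ strict.
Then $s ; (\ident_{\bang N} \multimap \delta t)$ is strict and corresponds to
$\delta t$, so it equals $[t, \bot, \bot, \ldots]$. The map
$w : \bang N \to \bang N$ named by $\bar{0};s$ therefore satisfies
$w ; \delta t = t$. By (A3), $w = v^{\dagger}$ for some $v$, whence
$(\delta t) \circ v = t$. This is impossible, as $\delta t$ never takes the value
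$\bar{1}$. Our proof uses (A4) only for $B = N$, so it does not depend on which
restriction is chosen.

\end{document}
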